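\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[textheight=22cm,textwidth=16cm]{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{claim}{Claim}
\newenvironment{subproof}{\begin{proof}[Proof of Claim]}{\end{proof}}

\def\B{\{0,1\}}
\def\fix{\mathrm{fix}}
\def\ep{\mathrm{ep}}
\def\cyc{\mathrm{cyc}}
\def\C{\mathcal{C}}

\title{Fixed points in conjunctive networks and a new lower bound\\ for the Erd\H{o}s--P\'osa function of directed cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study how many fixed points a Boolean network can have when its interaction graph has at most $k$ vertex-disjoint cycles. We prove that a conjunctive network with only negative arcs can have $2^{\Omega(k\log^2k/\log\log k)}$ of them. As a consequence, a digraph with at most $k$ vertex-disjoint cycles may need $\Omega(k\log^2k/\log\log k)$ vertices to meet all its cycles. This improves the lower bound $\Omega(k\log k)$ of Alon and Seymour for Younger's problem by almost a logarithmic factor. Both results come from a construction of permutations all of whose patterns have few cycles.
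\end{abstract}

\section{Introduction}

A {\em Boolean network} on a finite set $V$ is a map
\[
f:\B^V\to\B^V,\qquad x\mapsto f(x)=(f_v(x))_{v\in V}.
\]
Its {\em interaction graph} has vertex set $V$, and $uv$ is an arc when $f_v$ depends on $x_u$. The fixed points of $f$ are the stable states in models of gene networks, and they are the codewords in network coding \cite{R07,GR11}. In both subjects one wants to estimate $\phi(G)$, the largest number of fixed points of a Boolean network with interaction graph $G$, from the cycles of $G$. We refer to \cite{R19} for a survey.

The basic estimate is the {\em feedback bound} of Riis \cite{R07} and Aracena \cite{A08},
\begin{equation}\label{eq:feedback}
\phi(G)\leq 2^{\tau(G)},
\end{equation}
where $\tau(G)$ is the least number of vertices meeting every cycle of $G$. To decide when equality holds is the binary network coding problem.

Aracena, Richard and Salinas \cite{ARS17a} studied how the signs of the arcs affect the number of fixed points of {\em conjunctive networks}, in which each $f_v$ is a conjunction of literals. A special role is played by the network whose arcs are all negative,
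\begin{equation}\label{eq:nor}
f_v(x)=\prod_{uv\in E(G)}(1-x_u).
\end{equation}
We write $\fix(G_-)$ for its number of fixed points. If $G$ is symmetric and loop-less, then $\fix(G_-)$ counts the maximal independent sets of $G$. It is shown in \cite{ARS17a} that no other choice of signs gives a conjunctive network with more fixed points, provided that $G$ has no induced $C_4$. Here we use the networks \eqref{eq:nor} on digraphs that are not symmetric, and we compare their fixed points with disjoint cycles.

\paragraph{Fixed points and disjoint cycles}
Let $\nu(G)$ be the largest number of vertex-disjoint cycles in $G$. The simplest way to obtain many fixed points is to let each of these cycles store one bit, ignoring the other arcs. This gives $2^{\nu(G)}$ fixed points, and corresponds to routing. How much better can a network do?

For symmetric digraphs the exponent can at most double, since $\tau\leq2\nu$. In general, it is already a deep fact that $\phi$ is bounded by a function of $\nu$. Let
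\[
\ep(k)=\max\{\tau(G)\,|\,\nu(G)\leq k\}
\]
be the {\em Erd\H{o}s--P\'osa function of directed cycles}. Its finiteness was conjectured by Younger \cite{Y73} and proved by Reed, Robertson, Seymour and Thomas \cite{RRST96}, and \eqref{eq:feedback} then gives $\log\phi\leq\ep(\nu)$. A polynomial upper bound on $\ep$ has been obtained recently, see \cite[Corollary 14.5]{CILNS26}.

The best published lower bound that we know of is $\ep(k)=\Omega(k\log k)$, due to Alon (see \cite{RRST96}) and Seymour \cite{S95}. This is also the exact order of the corresponding function for undirected graphs \cite{EP65}. Moreover, Seymour \cite{S95} proved that
\begin{equation}\label{eq:seymour}
\tau=O(\nu^*\log\nu^*\log\log\nu^*),
\end{equation}
where $\nu^*$ is the fractional relaxation of $\nu$. For fixed points, the largest gap that we know of is given by the strong powers of directed cycles studied by Gadouleau and Riis \cite{GR11}, for which $\log\phi=\Omega(\nu\log\nu/\log\log\nu)$.

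All this suggests that $\ep(k)$ is close to $k\log k$, and that
\begin{equation}\label{eq:guess}
\phi(G)\leq 2^{O(\nu\log\nu)}\qquad\text{whenever }\nu=\nu(G)\geq2.
\end{equation}
From memory, \eqref{eq:guess} has been raised as an open problem by Richard in connection with \cite{ARS17b,R19}. We show that both expectations are wrong by almost a factor $\log\nu$.

\paragraph{Results}
Our main result is the following.

\begin{theorem}\label{thm:main}
There is a constant $C$ such that, for every $N\geq4$, some loop-less digraph $G$ of maximum in-degree at most two satisfies
\[
\fix(G_-)=2^N,\qquad \tau(G)=N,\qquad \nu(G)\leq C\,\frac{N\log\log N}{\log^2N}.
\]
\end{theorem}

These digraphs reach the feedback bound, so they are positive instances of the binary network coding problem. Signs are essential for this, because a monotone network can reach the feedback bound only if $\nu=\tau$ \cite{ARS17b}. Expressing $N$ in terms of $\nu$, we obtain a refutation of \eqref{eq:guess}.

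\begin{corollary}\label{cor:fix}
There is a constant $c>0$ such that, for every large $k$, some digraph $G$ with $\nu(G)\leq k$ satisfies
\[
\log\phi(G)=\log\fix(G_-)=\tau(G)\geq c\,\frac{k\log^2k}{\log\log k}.
\]
\end{corollary}

\paragraph{Graph theoretical formulation}
The fixed points of \eqref{eq:nor} are the kernels of the reverse of $G$, so Corollary~\ref{cor:fix} can be read as a statement on the number of kernels. If we forget fixed points altogether, we get the following.

\begin{theorem}\label{thm:EP}
We have
\[
\ep(k)=\Omega\left(\frac{k\log^2k}{\log\log k}\right).
\]
Furthermore, for infinitely many $n$, there is an $n$-vertex digraph $G$ with a family of
\[
\Omega\left(\nu(G)\,\frac{\log^2n}{\log\log n}\right)
\]
cycles such that each vertex belongs to at most two of them.
\end{theorem}

So the Erd\H{o}s--P\'osa function of directed cycles grows strictly faster than its undirected counterpart, and \eqref{eq:seymour} becomes false if $\nu^*$ is replaced by $\nu$. The second assertion shows that the integrality gap $\nu^*/\nu$ of directed cycle packing is $\Omega(\log^2n/\log\log n)$. The earlier bound was $\Omega(\log n/\log\log n)$, by Krivelevich, Nutov, Salavatipour, Verstra\"ete and Yuster \cite{KNSVY07}. Their result is stated for arc-disjoint cycles, and ours transfers to that setting by splitting each vertex into an arc. We do not determine the order of $\ep(k)$, and we do not know whether the factor $\log\log k$ can be removed.

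Everything is deduced from a statement about permutations. Recall that a {\em pattern} of a permutation $\pi$ is the permutation order-isomorphic to a subsequence of $\pi(1),\dots,\pi(N)$. Let $c(\pi)$ be the largest number of cycles in a pattern of $\pi$.

\begin{theorem}\label{thm:perm}
There is a constant $C$ such that, for every $N\geq4$, some permutation $\pi$ of $\{1,\dots,N\}$ satisfies
\[
c(\pi)\leq C\,\frac{N\log\log N}{\log^2N}.
\]
\end{theorem}

The link with networks is planarity. A planar Boolean circuit can permute its inputs arbitrarily, by the crossovers of Goldschlager and McColl \cite{G77,M81}, whereas disjoint paths in it keep their order. The use of planar pieces to obstruct disjoint cycles is not new, and appears in particular in \cite{KNSVY07}.

The new ingredient is the permutation. It has $h$ levels of equal total size, with $h$ of order $\log N/\log\log N$, and two effects multiply. First, a pattern that makes substantial use of one level pushes all the lower levels sideways, and they can no longer close a cycle on their own. This saves a factor $h$. Second, each level is a random permutation of blocks that are much thinner than those of the lower levels, so the lower levels give it almost no help in closing cycles. This saves a factor $\log N$.

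\paragraph{Organization}
Section~\ref{sec:preliminaries} fixes the notation and records three simple facts on patterns. Theorem~\ref{thm:perm} is proved in Section~\ref{sec:perm}. Theorems~\ref{thm:main} and \ref{thm:EP} and Corollary~\ref{cor:fix} are deduced from it in Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:preliminaries}

Logarithms are in base two, and $[n]=\{1,\dots,n\}$. Paths and cycles of digraphs are directed and have no repeated vertex. The {\em rank} of $x$ in a finite set $I$ of integers is the number of $y\in I$ with $y\leq x$. The number of cycles of a permutation $\pi$, including those of length one, is $\cyc(\pi)$. We allow the empty permutation, which has no cycle.

Let $\pi$ be a permutation of $[N]$ and let $I\subseteq[N]$. We denote by $\pi_I$ the unique permutation of $I$ such that
\begin{equation}\label{eq:pattern}
\pi_I(x)<\pi_I(y)\iff\pi(x)<\pi(y)\qquad\text{for all }x,y\in I.
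\end{equation}
Equivalently, the rank of $\pi_I(x)$ in $I$ is the rank of $\pi(x)$ in $\pi(I)$. Replacing each element of $I$ by its rank turns $\pi_I$ into a permutation $\widehat\pi_I$ of $[|I|]$, which is the {\em pattern} of $\pi$ on $I$. Hence
\[
c(\pi)=\max_{I\subseteq[N]}\cyc(\pi_I).
\]

Deleting an arbitrary element of $I$ may change all the cycles of $\pi_I$. Deleting whole cycles, however, leaves the others intact.

\begin{proposition}\label{pro:union}
If $J\subseteq I$ is a union of cycles of $\pi_I$, then $\pi_J$ is the restriction of $\pi_I$ to $J$.
\end{proposition}

\begin{proof}
This restriction is a permutation of $J$, and it satisfies \eqref{eq:pattern} for all $x,y\in J$.
\end{proof}

Let $\rho$ and $\beta$ be permutations of $[a]$ and $[b]$. Their {\em direct sum} and their {\em skew sum} are the permutations of $[a+b]$ defined by
\[
(\rho\oplus\beta)(x)=
\begin{cases}
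\rho(x)&\text{if }x\leq a,\\
a+\beta(x-a)&\text{if }x>a,
\end{cases}
\qquad
(\rho\ominus\beta)(x)=
\begin{cases}
b+\rho(x)&\text{if }x\leq a,\\
\beta(x-a)&\text{if }x>a.
\end{cases}
\]
The direct sum of $B$ copies of $\pi$ is written $\pi^{\oplus B}$. A pattern of $\rho\oplus\beta$ is the direct sum of a pattern of $\rho$ and a pattern of $\beta$, and conversely. This gives the following.

\begin{proposition}\label{pro:sum}
We have $c(\rho\oplus\beta)=c(\rho)+c(\beta)$.
\end{proposition}

A {\em run} of $\pi$ is an interval on which $\pi(x)-x$ is constant. We say that $\pi$ {\em has $q$ runs} if its domain can be partitioned into at most $q$ runs. A run is mapped increasingly onto an interval, so we have the following.

\begin{proposition}\label{pro:runs}
Fix a partition of the domain of $\pi$ into runs. Then $\widehat\pi_I$ only depends on the number of elements of $I$ in each of these runs.
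\end{proposition}

Finally, if $\alpha$ is a permutation of $[n]$ and $w\geq1$, the {\em inflation} $\alpha[w]$ is the permutation of $[nw]$ defined by
\[
\alpha[w]\big((i-1)w+t\big)=(\alpha(i)-1)w+t\qquad(i\in[n],~t\in[w]).
\]
It has $n$ runs.

\section{Proof of Theorem~\ref{thm:perm}}\label{sec:perm}

The permutation is built by repeating the operation
\[
\pi~\longmapsto~\alpha[w]\ominus\pi^{\oplus B},
\]
which is shown in Figure~\ref{fig:perm}. Two lemmas control this operation. The first, proved in Section~\ref{sec:shift}, says that a pattern either almost ignores the new part or has all its cycles going through it.

\begin{lemma}\label{lemma:shift}
Let $\rho$ and $\pi$ be permutations of $[a]$ and $[b]$, let $B\geq1$, and let $\theta=\rho\ominus\pi^{\oplus B}$. For every $I\subseteq[a+Bb]$, either every cycle of $\theta_I$ meets $[a]$, or
\[
\cyc(\theta_I)\leq B\,c(\pi)+b.
\]
\end{lemma}

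The second, proved in Section~\ref{sec:random}, says that few cycles can go through the new part if $\alpha$ is well chosen.

\begin{lemma}\label{lemma:random}
There is a constant $n^*$ with the following property. Let $n\geq n^*$ and $w\geq1$, and let $\beta$ be a permutation of $[b]$ which has $q$ runs, where $(b+1)^q\leq2^n$. Then there is a permutation $\alpha$ of $[n]$ such that, for $\theta=\alpha[w]\ominus\beta$ and every $I\subseteq[nw+b]$, at most
\[
\frac{125\,nw}{\log n}
\]
cycles of $\theta_I$ meet $[nw]$.
\end{lemma}

\begin{figure}[!htb]
\centering
\begin{tikzpicture}[scale=0.8]
\draw (0,0) rectangle (6,6);
\draw[fill=black!5] (0,4) rectangle (2,6);
\draw[very thick] (0,5)--(0.5,5.5);
\draw[very thick] (0.5,4)--(1,4.5);
\draw[very thick] (1,5.5)--(1.5,6);
\draw[very thick] (1.5,4.5)--(2,5);
\node[right] at (2,5) {$\alpha[w]$};
\foreach \i in {0,1,2,3}{
  \draw[fill=black!15] (2+\i,\i) rectangle (3+\i,1+\i);
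  \node at (2.5+\i,0.5+\i) {$\pi$};
}
\draw[dashed] (2,0)--(2,4)--(6,4);
\node[below] at (3,0) {$x$};
\node[left] at (0,3) {$\theta(x)$};
\end{tikzpicture}
\caption{The permutation $\theta=\alpha[w]\ominus\pi^{\oplus B}$, for $n=B=4$.}\label{fig:perm}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:perm}, assuming Lemmas~\ref{lemma:shift} and \ref{lemma:random}]
Let $h\geq\max(4,n^*)$ be an integer. For $0\leq j\leq h$ we set
\[
B=h^4,\qquad n_j=B^{h+2j},\qquad w_j=B^{h-j},\qquad a_j=n_jw_j=B^{2h+j}.
\]
We construct permutations $\pi_0,\dots,\pi_h$ such that $\pi_j$ is a permutation of $[ja_j]$ and has $2n_j$ runs. We start with the empty permutation $\pi_0$.

Let $1\leq j\leq h$, and suppose that $\pi_{j-1}$ is constructed. Then $\beta=\pi_{j-1}^{\oplus B}$ is a permutation of $[b]$ with $b=(j-1)a_j$, and it has $q=2Bn_{j-1}=2n_j/B$ runs. Since $b+1\leq hB^{3h}\leq B^{4h}$ and $h\geq4$, we have
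\[
q\log(b+1)\leq\frac{2n_j}{h^4}\cdot16h\log h\leq n_j.
\]
So Lemma~\ref{lemma:random} applies to $\beta$ with $n=n_j$ and $w=w_j$. Let $\alpha_j$ be the permutation that it provides, and set
\[
\pi_j=\alpha_j[w_j]\ominus\pi_{j-1}^{\oplus B}.
\]
This is a permutation of $[ja_j]$, and it has $2n_j$ runs because $n_j+q\leq2n_j$.

We now apply Lemma~\ref{lemma:shift} to $\pi_j$. In its first case, the number of cycles is bounded by Lemma~\ref{lemma:random}. We obtain
\[
c(\pi_j)\leq\max\left\{\frac{125\,a_j}{\log n_j},~B\,c(\pi_{j-1})+(j-1)a_{j-1}\right\}.
\]
Let $\gamma_j=c(\pi_j)/a_j$. Since $a_j=Ba_{j-1}$ and $\log n_j\geq4h\log h$, this gives
\[
\gamma_j\leq\max\left\{\frac{125}{4h\log h},~\gamma_{j-1}+\frac{1}{h^3}\right\}.
\]
As $\gamma_0=0$, we deduce by induction that
\[
\gamma_h\leq\frac{125}{4h\log h}+\frac{1}{h^2}\leq\frac{33}{h\log h}.
\]
The length of $\pi_h$ is $M_h=ha_h=h^{12h+1}$, and thus
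\begin{equation}\label{eq:special}
c(\pi_h)\leq\frac{33\,M_h}{h^2\log h}.
\end{equation}

It remains to reach every length $N$. By increasing $C$, we may assume that $N$ is large. Let $h$ be the largest integer with $M_h\leq\sqrt N$. Let $\pi$ be the direct sum of $\lfloor N/M_h\rfloor$ copies of $\pi_h$ and of an identity permutation, of length less than $\sqrt N$, so that $\pi$ has length $N$. By Proposition~\ref{pro:sum} and \eqref{eq:special},
\[
c(\pi)\leq\frac{33\,N}{h^2\log h}+\sqrt N.
\]
By the choice of $h$ we have $\log N<2\log M_{h+1}=O(h\log h)$ and $\log h\leq\log\log N$. Hence
\[
h^2\log h=\frac{(h\log h)^2}{\log h}=\Omega\left(\frac{\log^2N}{\log\log N}\right),
\]
and the theorem follows.
\end{proof}

\subsection{Proof of Lemma~\ref{lemma:shift} (shifting the lower levels)}\label{sec:shift}

For $t\in[B]$, let $Y_t=\{a+(t-1)b+1,\dots,a+tb\}$ be the interval that carries the $t$th copy of $\pi$. Let $m=|I\cap[a]|$. We consider two cases.

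\begin{enumerate}
\item
Suppose that $m<b$. Then at most $b$ cycles of $\theta_I$ meet $[a]$. Let $J$ be the union of the other cycles. By Proposition~\ref{pro:union}, their number is $\cyc(\theta_J)$. Since $J$ is disjoint from $[a]$, the permutation $\widehat\theta_J$ is a pattern of $\pi^{\oplus B}$. So $\cyc(\theta_J)\leq B\,c(\pi)$ by Proposition~\ref{pro:sum}, and $\cyc(\theta_I)\leq B\,c(\pi)+b$.

\item
Suppose that $m\geq b$. Let $x\in I\cap Y_t$, and let $s=|I\cap(Y_1\cup\dots\cup Y_{t-1})|$. The rank of $x$ in $I$ is greater than $m+s$. The rank of $\theta_I(x)$ in $I$ is the number of $y\in I$ with $\theta(y)\leq\theta(x)$. Every such $y$ lies in $Y_1\cup\dots\cup Y_t$, so this rank is at most $s+b\leq s+m$. Therefore
\[
\theta_I(x)<x\qquad\text{for all }x\in I\text{ with }x>a.
\]
The smallest element $x$ of a cycle satisfies $\theta_I(x)\geq x$, so it belongs to $[a]$. Thus every cycle of $\theta_I$ meets $[a]$.\qed
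\end{enumerate}

\subsection{Proof of Lemma~\ref{lemma:random} (choice of the top level)}\label{sec:random}

We cannot take a union bound over all the sets $I$, since $w$ and $b$ may be large. We first extract from $I$ a sparse subset $J$, which has a description of $O(n)$ bits. We then show that this description reveals many values of $\alpha$.

Let $L=\log n$ and $r=\lceil30n/L\rceil$. We choose $n^*$ so that, for all $n\geq n^*$,
\begin{equation}\label{eq:r}
r\leq n,\qquad rL\leq31n,\qquad r/e\geq n^{2/3}.
\end{equation}
Let $X=[nw]$. For $i\in[n]$, the set $X_i=\{(i-1)w+1,\dots,iw\}$ is called a {\em block}.

Let $\alpha$ be a permutation of $[n]$, and let $\theta=\alpha[w]\ominus\beta$. We say that $\alpha$ is {\em bad} if there are $J\subseteq[nw+b]$ and $D\subseteq[n]$, with $|D|=r$, such that:
\begin{itemize}
\item[(i)] $|J\cap X|\leq31n$;
\item[(ii)] $J$ meets $X_i$ for every $i\in D$;
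\item[(iii)] each cycle of $\theta_J$ meets exactly one of the blocks $X_i$ with $i\in D$.
\end{itemize}
The lemma follows at once from the next two claims.

\begin{claim}\label{claim:sample}
If, for some $I$, more than $125\,nw/L$ cycles of $\theta_I$ meet $X$, then $\alpha$ is bad.
\end{claim}

\begin{subproof}
At most $nw/L$ cycles of $\theta_I$ have more than $L$ elements in $X$. So the set $\C$ of the cycles with at least one and at most $L$ elements in $X$ satisfies $|\C|>124\,nw/L$. Assign to each member of $\C$ one of the blocks that it meets.

Select each member of $\C$ independently with probability $1/(2w)$. Call a cycle {\em isolated} if it is selected and no other selected cycle meets the block assigned to it. A block meets at most $w$ cycles, so each member of $\C$ is isolated with probability at least
\[
\frac{1}{2w}\left(1-\frac{w-1}{2w}\right)\geq\frac{1}{4w}.
\]
Hence, for some outcome, the number of isolated cycles is at least $|\C|/(4w)>31n/L\geq r$.

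Keep exactly $r$ isolated cycles. Let $J$ be their union, and let $D$ be the set of indices of the blocks assigned to them. Each of these blocks meets its own cycle and none of the other $r-1$. So $|D|=r$, and (ii) holds. By Proposition~\ref{pro:union}, the cycles of $\theta_J$ are the $r$ cycles that we kept, and this gives (iii). Finally, $|J\cap X|\leq rL\leq31n$.
\end{subproof}

\begin{claim}\label{claim:count}
At most $2^{-5n}\,n!$ permutations of $[n]$ are bad.
\end{claim}

\begin{subproof}
Fix a partition of $[b]$ into at most $q$ runs of $\beta$. For each bad $\alpha$, choose sets $J$ and $D$ as in the definition. The {\em record} of $\alpha$ consists of:
\begin{itemize}
\item the set $D$;
\item the vector $\mu$ defined by $\mu_i=|J\cap X_i|$ for $i\in[n]$;
\item the vector $\mu'$ defined by $\mu'_{\alpha(i)}=\mu_i$ for $i\in[n]$;
\item the number of elements of $J'=\{x-nw\,|\,x\in J,~x>nw\}$ in each of the fixed runs of $\beta$.
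\end{itemize}
By (i), each of $\mu$ and $\mu'$ is a vector of $n$ non-negative integers with sum at most $31n$. There are $\binom{32n}{n}\leq(32e)^n\leq2^{13n/2}$ such vectors. So the number of records is at most
\begin{equation}\label{eq:records}
2^n\cdot2^{13n}\cdot(b+1)^q\leq2^{15n}.
\end{equation}

We show that $\alpha$ is determined by its record together with its restriction to $[n]-D$. The record gives $m=|J\cap X|$ and $s=|J|$. Let $P=\widehat\theta_J$, which is a permutation of $[s]$. Cut $\{1,\dots,m\}$ into consecutive intervals $U_1,\dots,U_n$ of sizes $\mu_1,\dots,\mu_n$. Cut $\{s-m+1,\dots,s\}$ into consecutive intervals $W_1,\dots,W_n$ of sizes $\mu'_1,\dots,\mu'_n$. All these intervals, some of which may be empty, are known from the record.

By the definition of $\theta$, the set $U_i$ consists of the ranks in $J$ of the elements of $J\cap X_i$, and $W_{\alpha(i)}$ consists of the ranks in $\theta(J)$ of their images. Therefore:
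\begin{itemize}
\item $P$ maps $U_i$ increasingly onto $W_{\alpha(i)}$, for every $i\in[n]$;
\item $P(m+y)=\widehat\beta_{J'}(y)$, for every $y\in[s-m]$.
\end{itemize}
By Proposition~\ref{pro:runs}, the record determines $\widehat\beta_{J'}$. Since $\alpha$ is known outside $D$, we conclude that $P$ is known at every point outside $U=\bigcup_{i\in D}U_i$.

The set $\alpha(D)$ is known, as the complement of $\alpha([n]-D)$. Let $\ell\in\alpha(D)$, and let $i=\alpha^{-1}(\ell)$ be the index that we want to recover. By (ii), $W_\ell$ is not empty; let $y$ be its first element. Since $P^{-1}(y)\in U_i$, the cycle of $P$ through $y$ meets $U_i$. By (iii), it meets no $U_{i'}$ with $i'\in D-\{i\}$. So the first term of the sequence
\[
y,~P(y),~P^2(y),~\dots
\]
that lies in $U$ exists and belongs to $U_i$. To compute this term we only evaluate $P$ outside $U$. We have thus recovered $i$, and so $\alpha$ is determined.

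Given $D$, there are $n!/r!$ injections from $[n]-D$ to $[n]$. By \eqref{eq:r},
\[
\log r!\geq r\log(r/e)\geq\frac{30n}{L}\cdot\frac{2L}{3}=20n.
\]
With \eqref{eq:records}, the number of bad permutations is at most $2^{15n}\,n!/r!\leq2^{-5n}\,n!$.
\end{subproof}

By Claim~\ref{claim:count} some $\alpha$ is not bad, and by Claim~\ref{claim:sample} it has the required property.\qed

\begin{remark}
The second effect can be dropped at the price of a logarithm. If every $\alpha_j$ is the identity, and if Lemma~\ref{lemma:random} is replaced by the trivial bound $nw$, then the same recursion gives $\gamma_h\leq1+1/h^2$. This is an explicit permutation with $c(\pi)=O(N\log\log N/\log N)$.
\end{remark}

\section{Proof of Theorems~\ref{thm:main} and \ref{thm:EP}}\label{sec:main}

We turn an arbitrary permutation into a conjunctive network.

\begin{lemma}\label{lemma:network}
For every permutation $\pi$ of $[N]$, there is a loop-less digraph $G$, with at most $6N^2$ vertices and maximum in-degree at most two, such that
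\[
\fix(G_-)=2^N,\qquad\tau(G)=N,\qquad\nu(G)\leq c(\pi).
\]
Moreover, $G$ has $N$ cycles such that each vertex belongs to at most two of them.
\end{lemma}

\begin{proof}
\setcounter{claim}{0}
Say that a configuration $x$ is {\em stable at} a vertex $v$ if $x_v=f_v(x)$, where $f$ is the network \eqref{eq:nor}.

Given two vertices $u$ and $v$, we {\em attach a comparator} to $(u,v)$ by adding four vertices $p,p',p'',z$ and the eight arcs
\[
up,\quad vp,\quad up',\quad pp',\quad vp'',\quad pp'',\quad p'z,\quad p''z.
\]
We call $z$ its {\em output}. If $x$ is stable at the four new vertices, then $x_p=(1-x_u)(1-x_v)$, hence $x_{p'}=(1-x_u)x_v$ and $x_{p''}=x_u(1-x_v)$. Therefore
\[
x_z\equiv1+x_u+x_v\pmod2.
\]

We {\em attach a crossover} to $(u,v)$ by attaching three comparators: one to $(u,v)$ with output $z$, one to $(u,z)$ with output $v'$, and one to $(z,v)$ with output $u'$. If $x$ is stable at the twelve new vertices, then the congruence above gives
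\begin{equation}\label{eq:cross}
x_{v'}=x_v\qquad\text{and}\qquad x_{u'}=x_u.
\end{equation}
A crossover has a plane drawing in a rectangle, with $u,v$ at the top and $v',u'$ at the bottom, from left to right (see Figure~\ref{fig:cross}).

\begin{figure}[!htb]
\centering
\begin{tikzpicture}[scale=1.25,
 big/.style={circle,draw,thick,inner sep=0pt,minimum size=17pt,font=\small},
 dot/.style={circle,fill,inner sep=0pt,minimum size=4pt,outer sep=1pt}]
\node[big] (u) at (-2,2) {$u$};
\node[big] (v) at (2,2) {$v$};
\node[big] (z) at (0,0) {$z$};
\node[big] (vv) at (-2,-2) {$v'$};
\node[big] (uu) at (2,-2) {$u'$};
\node[dot] (a1) at (0,1.6) {};
\node[dot] (a2) at (-0.6,1) {};
\node[dot] (a3) at (0.6,1) {};
\node[dot] (b1) at (-1.1,0.6) {};
\node[dot] (b2) at (-1.8,-0.3) {};
\node[dot] (b3) at (-0.9,-0.5) {};
\node[dot] (c1) at (1.1,0.6) {};
\node[dot] (c2) at (0.9,-0.5) {};
\node[dot] (c3) at (1.8,-0.3) {};
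\foreach \s/\t in {u/a1,v/a1,u/a2,a1/a2,v/a3,a1/a3,a2/z,a3/z,
 u/b1,z/b1,u/b2,b1/b2,z/b3,b1/b3,b2/vv,b3/vv,
 z/c1,v/c1,z/c2,c1/c2,v/c3,c1/c3,c2/uu,c3/uu}
 \draw[red,thick,->] (\s) -- (\t);
\end{tikzpicture}
\caption{A crossover. All the arcs are negative.}\label{fig:cross}
\end{figure}

We now build an acyclic digraph $A$. We start with $N$ isolated vertices $s_1,\dots,s_N$. We maintain a list of $N$ {\em terminals}, each with a label in $[N]$. At first the list is $s_1,\dots,s_N$, and $s_i$ has label $i$. Choose a sequence of at most $\binom N2$ exchanges of adjacent entries that transforms $(1,\dots,N)$ into $(\pi(1),\dots,\pi(N))$. For each exchange in turn, attach a crossover to the two adjacent terminals $(u,v)$ concerned. Replace them in the list by $(v',u')$, where $v'$ takes the label of $v$ and $u'$ takes the label of $u$.

At the end, the $i$th terminal has label $\pi(i)$, and we add an arc from it to a new vertex $t_i$. This completes $A$. The digraph $G$ is obtained from $A$ by adding the {\em return arcs}
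\[
t_i\,s_{\pi(i)}\qquad(i\in[N]).
\]
It has at most $2N+12\binom N2\leq6N^2$ vertices, it has no loop, and every in-degree is one or two.

\begin{claim}\label{claim:fix}
We have $\fix(G_-)=2^N$ and $\tau(G)=N$.
\end{claim}

\begin{subproof}
Let $S=\{s_1,\dots,s_N\}$. Since $G-S$ is acyclic, every assignment of values to $S$ extends in exactly one way to a configuration $x$ that is stable at all the other vertices. By \eqref{eq:cross}, a terminal with label $i$ has the value $x_{s_i}$. So $x_{t_i}=1-x_{s_{\pi(i)}}$ for every $i$. As $t_i$ is the only in-neighbor of $s_{\pi(i)}$, the configuration $x$ is also stable on $S$. Thus $\fix(G_-)=2^N$. The set $S$ shows that $\tau(G)\leq N$, and \eqref{eq:feedback} gives the reverse inequality.
\end{subproof}

\begin{claim}\label{claim:nu}
We have $\nu(G)\leq c(\pi)$.
\end{claim}

\begin{subproof}
The digraph $A$ has a plane drawing in a rectangle, with $s_1,\dots,s_N$ on the top side and $t_1,\dots,t_N$ on the bottom side, from left to right. To obtain it, reserve a narrow vertical column for each position in the list of terminals. Draw the crossovers one below the other, each between the two columns concerned, and let the arcs that leave a terminal run down its column until they are needed.

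Consider a family of vertex-disjoint cycles of $G$, and let $I$ be the set of $i\in[N]$ such that the family uses the return arc $t_is_{\pi(i)}$. Since $A$ is acyclic, each cycle uses a return arc. Deleting the return arcs leaves $|I|$ vertex-disjoint paths of $A$, from $\{s_j\,|\,j\in\pi(I)\}$ to $\{t_i\,|\,i\in I\}$. Disjoint paths joining the top of the rectangle to its bottom keep their left-to-right order. So the path that starts at $s_j$ ends at $t_{i'}$, where the rank of $i'$ in $I$ equals the rank of $j$ in $\pi(I)$.

In particular, the path that starts at $s_{\pi(i)}$ ends at $t_{\pi_I(i)}$. In other words, when we follow the cycles of the family, the return arc of index $i$ is followed by the return arc of index $\pi_I(i)$. The family therefore has exactly $\cyc(\pi_I)\leq c(\pi)$ cycles.
\end{subproof}

Finally, each crossover contains a path from $u$ to $u'$ and a path from $v$ to $v'$ whose only common vertex is $z$. Following the label $\pi(i)$ along these paths, we go from $s_{\pi(i)}$ to $t_i$, and the return arc closes a cycle. Each vertex belongs to at most two of the $N$ cycles obtained in this way.
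\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lemma:network} to the permutation given by Theorem~\ref{thm:perm}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fix}]
Let $C$ be the constant of Theorem~\ref{thm:main}, and let
\[
N=\left\lfloor\frac{k\log^2k}{2C\log\log k}\right\rfloor.
\]
For large $k$ we have $k\leq N\leq k^2$, so that $\log N\geq\log k$ and $\log\log N\leq2\log\log k$. Hence the digraph $G$ of Theorem~\ref{thm:main} satisfies $\nu(G)\leq k$. By \eqref{eq:feedback}, we have $2^N=\fix(G_-)\leq\phi(G)\leq2^{\tau(G)}=2^N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:EP}]
The lower bound on $\ep(k)$ is contained in Corollary~\ref{cor:fix}. For the second assertion, let $G$ be given by Lemma~\ref{lemma:network} and Theorem~\ref{thm:perm}. Its number $n$ of vertices satisfies $N\leq n\leq6N^2$. It has $N$ cycles such that each vertex belongs to at most two of them, and
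\[
\frac{N}{\nu(G)}\geq\frac{\log^2N}{C\log\log N}=\Omega\left(\frac{\log^2n}{\log\log n}\right).\qedhere
\]
\end{proof}

\end{document}
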